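# Extrapolation of operator-valued dyadic paraproducts by doubling the exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mei proved that a dyadic paraproduct with an operator-valued BMO symbol is bounded on every noncommutative $L^p$ space, $1<p<\infty$, once it is bounded on one of them. We give a short proof that uses no noncommutative Hardy or row/column BMO theory. Its core is a summation by parts showing that an adjoint paraproduct bounded on $L^p$ is bounded on $L^{2p}$. The proof also shows that extrapolation to smaller exponents needs no BMO hypothesis. An example shows that this hypothesis cannot be dropped for larger exponents.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. Identify $\mathbb T$ with $[0,1)$ and put $L^p=L^p(\mathbb T;L^p(\mathcal M))$. Let $(\mathcal F_k)_{k\ge0}$ be the dyadic filtration, with conditional expectations $E_k$. Write $f_k=E_kf$ and $d_kf=f_k-f_{k-1}$, and let $f_I$ be the mean of $f$ on an interval $I$.

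For a Bochner integrable $b:\mathbb T\to\mathcal M$, define
$$
\pi_bf=\sum_{k\ge1}d_kb\,f_{k-1},\qquad D_bf=\sum_{k\ge1}d_kb\,d_kf,\qquad \Lambda_b=\pi_b+D_b,
$$
$$
\|b\|_{\rm BMO}=\sup_{I\text{ dyadic}}\Big(\frac1{|I|}\int_I\|b-b_I\|_{\mathcal M}^2\,dt\Big)^{1/2}.
$$

**Theorem A** (Mei [12, Theorem 1.2]). *Suppose $\|b\|_{\rm BMO}<\infty$. If $\pi_b$ is bounded on $L^p$ for some $1<p<\infty$, then it is bounded on $L^q$ for all $1<q<\infty$.*

We prove the following statement, which contains Theorem A.

**Theorem B.** *Let $b:\mathbb T\to\mathcal M$ be Bochner integrable and let $1<p,q<\infty$. With constants depending only on $p$ and $q$:*

*(a) if $q\le p$, then $\|\pi_b\|_{q\to q}\le C_{p,q}\|\pi_b\|_{p\to p}$;*

*(b) if $q\ge p$, then $\|\pi_b\|_{q\to q}\le C_{p,q}\big(\|\pi_b\|_{p\to p}+\|b\|_{\rm BMO}\big)$.*

### Previous work

Mei's proof of Theorem A has three ingredients.

1. The bound $\|\Lambda_b\|_{p\to p}\le C_p\|b\|_{\rm BMO}$ [12, Theorem 1.1], due to Blasco and Pott [2] for $p=2$. Mei derives it from the noncommutative Burkholder–Gundy inequalities [14] and vector-valued $H^1$–BMO duality [4].
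2. An endpoint estimate for $\pi_b$ from $L^\infty$ to the intersection of the row and column BMO spaces [11]. Its proof uses the noncommutative John–Nirenberg theorem [10].
3. Musat's theorem on interpolation between that BMO space and $L^p$ [13].

These are applied to $b$ and then, after dualizing, to $b^*$.

Hytönen [9], following Hong, Liu and Mei [7], simplified the first ingredient and extended it to all UMD spaces. The simplest earlier proof of Theorem A that I know is Mei's with this improvement, and it still needs the second and third ingredients.

When both $\pi_b$ and $\pi_{b^*}$ are bounded, extrapolation to larger exponents was proved in [11], which left smaller exponents open. See [8] for general filtrations and for row/column substitutes below $p=2$.

### What is new

We replace ingredients 2 and 3 by Lemma 1, a short computation with finite sums. This lemma, the resulting proof, and Theorem B(a) appear to be new. The strategy of passing from $p$ to $2p$ by squaring goes back to Cotlar [5]. It was used for operators by Gohberg and Krein [6] and for noncommutative martingales by Pisier and Xu [14].

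We also use ingredient 1 and the classical unconditionality of dyadic martingale differences in $L^p$. Both are proved below, by known arguments. The whole proof therefore rests only on basic properties of noncommutative $L^p$ spaces and the scalar Doob inequality.

Section 6, which is not needed for the proof, answers negatively Mei's question [12, Section 3] of whether the BMO hypothesis can be removed from Theorem A.

## 2. Conventions

We write $|\cdot|_p$ for the norm of $L^p(\mathcal M)$ and $\|\cdot\|_p$ for that of $L^p$. Put $\operatorname{tr}f=\int_{\mathbb T}\tau(f)\,dt$ and $p'=p/(p-1)$. We use Hölder's inequality, trace duality, the Riesz–Thorin theorem, and the facts
$$
\|x^*\|_p=\|x\|_p,\qquad \|xx^*\|_p=\|x\|_{2p}^2,\qquad 0\le x\le y\ \Rightarrow\ \|x\|_p\le\|y\|_p .
$$
See [15] for this background.

**Test functions.** Let $\mathcal A$ be the $*$-algebra of dyadic step functions with values in the ideal $\mathcal M\cap L^1(\mathcal M)$. It is dense in $L^p\cap L^q$ for all $1\le p,q<\infty$.

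If $f\in\mathcal A$ is $\mathcal F_n$-measurable, then $D_bf$ is a finite sum and lies in $\mathcal A$. The terms of $\pi_bf$ with $k>n$ add up to $(b-b_n)f$. So all three operators are defined on $\mathcal A$. For each of them we set
$$
\|A\|_{p\to p}=\sup_f\|Af\|_p=\sup_{f,g}|\operatorname{tr}((Af)g)|\in[0,\infty],
$$
where $f,g\in\mathcal A$, $\|f\|_p\le1$ and $\|g\|_{p'}\le1$. If this is finite, $A$ extends to $L^p$. Its defining series then converges in $L^p$ for every $f\in L^p$, because the $n$th partial sum is $E_nAE_nf$.

**Martingale differences.** Call $x$ a *$k$th difference* if $x=d_kx$. We use two observations.

* **(P1)** The product, in either order, of a $k$th difference and an $\mathcal F_{k-1}$-measurable function is a $k$th difference. Every $k$th difference $x$ satisfies $\operatorname{tr}(xg)=\operatorname{tr}(x\,d_kg)$.
* **(P2)** A product $y$ of two $k$th differences is $\mathcal F_{k-1}$-measurable, since both factors change sign between the halves of each atom of $\mathcal F_{k-1}$. Hence $\operatorname{tr}(yg)=\operatorname{tr}(y\,g_{k-1})$.

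By (P1), $\operatorname{tr}((\pi_bf)g^*)=\sum_k\operatorname{tr}(f_{k-1}\,d_kg^*\,d_kb)$. By (P2), this equals $\operatorname{tr}(f(D_{b^*}g)^*)$. Thus
$$
\|\pi_b\|_{p\to p}=\|D_{b^*}\|_{p'\to p'}. \tag{1}
$$

For signs $\varepsilon_k=\pm1$, let $T_\varepsilon f=\sum_{k\ge1}\varepsilon_kd_kf$. Averaging over independent uniform signs gives
$$
\sum_kd_kf\,d_kg=\mathbb E_\varepsilon\,(T_\varepsilon f)(T_\varepsilon g). \tag{2}
$$
The unconditionality (UMD) inequality [1, 4] states that
$$
\|T_\varepsilon f\|_p\le\beta_p\|f\|_p\qquad(f\in\mathcal A,\ 1<p<\infty), \tag{3}
$$
with $\beta_p$ depending only on $p$. A proof, independent of Sections 3 and 4, is in Section 5.

## 3. Doubling the exponent

**Lemma 1.** *For every Bochner integrable $b$ and all $1<p\le q<\infty$,*
$$
\|D_b\|_{q\to q}\le C_{p,q}\|D_b\|_{p\to p}.
$$

*Proof.* By iteration and the Riesz–Thorin theorem, it suffices to treat $q=2p$. Write $D=D_b$ and assume $K=\|D\|_{p\to p}<\infty$. Fix $f\in\mathcal A$ with $\|f\|_{2p}\le1$, and put
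$$
\delta_k=d_kb\,d_kf,\qquad u=Df=\sum_k\delta_k,\qquad v=\sum_kd_kf\,f_{k-1}^* .
$$
All sums are finite and lie in $\mathcal A$. By (P1), whenever each $a_k\in\mathcal A$ is $\mathcal F_{k-1}$-measurable,
$$
D\Big(\sum_kd_kf\,a_k\Big)=\sum_k\delta_ka_k. \tag{4}
$$
In particular, $Dv=\sum_k\delta_kf_{k-1}^*$.

Let $X=\sum_{j\le k}\delta_k\delta_j^*$, summed over both indices. Then
$$
X+X^*=uu^*+\sum_k\delta_k\delta_k^*\ \ge\ uu^*. \tag{5}
$$
By (P2), we may take $a_k=\sum_{j\le k}\delta_j^*$ in (4). Interchanging the two sums gives the key identity
$$
X=D\Big(\sum_{j\le k}d_kf\,\delta_j^*\Big)
=D\Big(\sum_j(f-f_{j-1})\delta_j^*\Big)
=D\big(fu^*-(Dv)^*\big). \tag{6}
$$
From (5), (6) and Hölder's inequality,
$$
\|u\|_{2p}^2\le2\|X\|_p\le2K\|u\|_{2p}+2K^2\|v\|_p. \tag{7}
$$

It remains to bound $v$, which does not involve $b$. For $g\in\mathcal A$, we use (P1), (P2) and (2) in turn:
$$
\operatorname{tr}(gv)=\sum_k\operatorname{tr}(d_kg\,d_kf\,f_{k-1}^*)
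=\sum_k\operatorname{tr}(d_kg\,d_kf\,f^*)
=\mathbb E_\varepsilon\operatorname{tr}\big((T_\varepsilon g)(T_\varepsilon f)f^*\big).
$$
Hölder's inequality with exponents $p',2p,2p$, together with (3), gives $\|v\|_p\le\beta_{p'}\beta_{2p}$. Solving the quadratic inequality (7), we obtain
$$
\|Df\|_{2p}\le\Big(1+\sqrt{1+2\beta_{p'}\beta_{2p}}\Big)K. \qquad\blacksquare
$$

**Proof of Theorem B(a).** If $q\le p$, then $p'\le q'$. By (1) and Lemma 1,
$$
\|\pi_b\|_{q\to q}=\|D_{b^*}\|_{q'\to q'}\le C\|D_{b^*}\|_{p'\to p'}=C\|\pi_b\|_{p\to p}. \qquad\blacksquare
$$

## 4. Larger exponents

The BMO hypothesis enters only through the next lemma, which is [12, Theorem 1.1]. We follow Hytönen's argument [9], and write out the usual atomic decomposition in place of citing $H^1$–BMO duality.

**Lemma 2.** *For $1<p<\infty$,*
$$
\|\Lambda_b\|_{p\to p}\le12\,pp'(2+\beta_p\beta_{p'})\,\|b\|_{\rm BMO}.
$$

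*Proof.* Take $f,g\in\mathcal A$ with $\|f\|_p\le1$ and $\|g\|_{p'}\le1$. Put
$$
h=\sum_k(f_{k-1}\,d_kg+d_kf\,g_{k-1}),\qquad W=\max_m|h_m|_1 .
$$
Then $h_0=0$, and (P1) and (P2) give
$$
\operatorname{tr}((\Lambda_bf)g)=\sum_k\operatorname{tr}(d_kb\,d_kh)=\operatorname{tr}(bh).
$$
By telescoping and (2),
$$
h_m=f_mg_m-f_0g_0-\mathbb E_\varepsilon\,(T_\varepsilon f)_m(T_\varepsilon g)_m .
$$
Since $|F_m|_r\le E_m|F|_r$, the scalar Doob inequality gives $\big\|\max_m|F_m|_r\big\|_{L^r(\mathbb T)}\le r'\|F\|_r$ for $1<r<\infty$. Hölder's inequality and (3) now yield
$$
\int W\le pp'(2+\beta_p\beta_{p'}). \tag{8}
$$

For $j\in\mathbb Z$, let $\mathcal I_j$ be the family of maximal dyadic intervals that have a half $J$ with $|h_J|_1>2^j$. Since $W>2^j$ on such a half,
$$
\sum_{I\in\mathcal I_j}|I|\le2\,|\{W>2^j\}|.
$$
Let $h^{(j)}$ equal $h_I$ on each $I\in\mathcal I_j$, and equal $h$ elsewhere. By maximality and $h_0=0$, we have $|h^{(j)}|_1\le2^j$ everywhere. Also $h^{(j)}=h$ for large $j$. Hence, with uniform convergence in $L^1(\mathcal M)$,
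$$
h=\sum_{j\in\mathbb Z}a^{(j)},\qquad a^{(j)}=h^{(j+1)}-h^{(j)},\qquad |a^{(j)}|_1\le3\cdot2^j .
$$
Each interval of $\mathcal I_{j+1}$ lies in an interval of $\mathcal I_j$. So $a^{(j)}$ has mean zero on each $I\in\mathcal I_j$ and vanishes outside their union. Therefore
$$
\begin{aligned}
|\operatorname{tr}(bh)|
&\le\sum_j\sum_{I\in\mathcal I_j}\Big|\int_I\tau\big((b-b_I)a^{(j)}\big)\Big|\\
&\le6\|b\|_{\rm BMO}\sum_j2^j|\{W>2^j\}|
\ \le\ 12\|b\|_{\rm BMO}\int W .
\end{aligned}
$$
Now apply (8). $\blacksquare$

**Proof of Theorem B(b), and hence of Theorem A.** Let $q\ge p$. Since $\Lambda_b=\pi_b+D_b$, Lemma 1 gives
$$
\begin{aligned}
\|\pi_b\|_{q\to q}
&\le\|\Lambda_b\|_{q\to q}+C\|D_b\|_{p\to p}\\
&\le\|\Lambda_b\|_{q\to q}+C\|\Lambda_b\|_{p\to p}+C\|\pi_b\|_{p\to p}.
\end{aligned}
$$
Lemma 2 bounds both $\Lambda_b$ terms by a constant times $\|b\|_{\rm BMO}$. $\blacksquare$

## 5. Proof of the classical inequality (3)

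We include this for completeness. It combines Cotlar's identity [5] with Bourgain's idea [3] of obtaining a martingale transform from two Hilbert transforms.

Fix $n$ and signs $\varepsilon_1,\dots,\varepsilon_n$. For $m\in\mathbb Z^n\setminus\{0\}$, let $k(m)$ be the index of its last nonzero coordinate, and set
$$
P=\{m\ne0:\ \varepsilon_{k(m)}m_{k(m)}>0\}.
$$
Then $P+P\subset P$, and $\mathbb Z^n$ is the disjoint union of $P$, $\{0\}$ and $-P$. Let $H=H_\varepsilon$ be the Fourier multiplier equal to $1$ on $P$ and to $-1$ elsewhere. It acts on trigonometric polynomials on $\mathbb T^n$ with coefficients in $\mathcal M\cap L^1(\mathcal M)$, and we take its norms in $L^p(\mathbb T^n;L^p(\mathcal M))$.

Write such a polynomial as $u=v+w$, where $v$ has frequencies in $P$ and $w$ has frequencies outside $P$. Then $Hu=v-w$. The product $vw^*$ has frequencies in $P$, and $wv^*$ has frequencies in $-P$. Hence
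$$
uu^*-(Hu)(Hu)^*=2(vw^*+wv^*)=H\big((Hu)u^*-u(Hu)^*\big).
$$
If $\|u\|_{2p}\le1$, it follows that $\|Hu\|_{2p}^2\le1+2\|H\|_{p\to p}\|Hu\|_{2p}$. Thus
$$
\|H\|_{2p\to2p}\le1+2\|H\|_{p\to p}.
$$
On $L^2$, the operator $H$ is a self-adjoint isometry. Induction gives $\|H\|_{2^j\to2^j}\le2^j-1$ for $j\ge1$. Interpolation and duality then give $\|H\|_{p\to p}\le2\max(p,p')$ for all $1<p<\infty$.

An $\mathcal F_n$-measurable $f\in\mathcal A$ has the form
$$
f-f_0=\sum_{k=1}^nr_k\,a_k(r_1,\dots,r_{k-1}),
$$
where the $r_k$ are the Rademacher functions and the $k$th term is $d_kf$. Replace each $r_k$ by the function $\operatorname{sgn}\sin2\pi\theta_k$ on $\mathbb T^n$. This preserves joint distributions. The $k$th term now has only frequencies $m\neq0$ with $k(m)=k$, so $H_\varepsilon H_{(1,\dots,1)}$ multiplies it by $\varepsilon_k$. Consequently
$$
\|T_\varepsilon f\|_p\le4\max(p,p')^2\,\|f-f_0\|_p\le8\max(p,p')^2\,\|f\|_p. \qquad\blacksquare
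$$

## 6. The BMO hypothesis cannot be removed from Theorem A

The example uses the familiar difference between rows and columns in the Schatten classes.

**Proposition 3.** *For $\mathcal M=B(\ell^2)$, there is a Bochner integrable $b$ such that $\pi_b$ is bounded on $L^p$ for $1<p\le2$ and unbounded for $2<p<\infty$.*

*Proof.* Let $e_{ij}$ be the matrix units and let $I_n=[2^{-n},2^{1-n})$ for $n\ge1$. Define
$$
b=\sum_{j=1}^nr_{n+j}\,e_{1j}\quad\text{on }I_n .
$$
On $I_n$, the operator $b(t)$ has rank one and norm $\sqrt n$. In particular, $b$ is Bochner integrable.

Since $I_n$ is an atom of $\mathcal F_n$, we have $\pi_bf=\sum_{j\le n}r_{n+j}\,e_{1j}f_{n+j-1}$ on $I_n$. Orthogonality and Jensen's inequality give
$$
\int_{I_n}|\pi_bf|_2^2=\sum_{j\le n}\int_{I_n}|e_{jj}f_{n+j-1}|_2^2
\le\sum_{j\le n}\int_{I_n}|e_{jj}f|_2^2\le\int_{I_n}|f|_2^2 .
$$
So $\|\pi_b\|_{2\to2}\le1$, and Theorem B(a) covers $1<p<2$.

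For $f=1_{I_n}(e_{11}+\dots+e_{nn})$ we have $\pi_bf=1_{I_n}b$. Hence $\|\pi_bf\|_p/\|f\|_p=n^{1/2-1/p}$, which is unbounded in $n$ when $p>2$. $\blacksquare$
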